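\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{On the Size and Genus of the Obstructions\\ to Unique Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A path system is \emph{strongly metrizable} if some edge weights make all of its paths unique shortest paths.
Bodwin characterized these systems by forbidding the images of two-colored polyhedra of arbitrary size and genus.
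We determine how much of this list is needed. For systems with $n$ nodes and $m$ edges, over the whole range $n\le m\le n^2$:
\begin{itemize}
\item We prove that it is enough to forbid polyhedra of size $2^{O(m\log(4n^2/m))}$.
\item We prove that this is optimal, even if size is unrestricted and only the genus is bounded. Some consistent systems that are not strongly metrizable are detected only by polyhedra of genus $2^{\Omega(m\log(4n^2/m))}$.
\end{itemize}
Both results hold for directed and for undirected systems. The lower bound persists for acyclic systems and for systems with a path between every pair of nodes.
\end{abstract}

\section{Introduction}

Which families of paths can be the unique shortest paths of a weighted graph?
Bodwin \cite{Bodwin19} showed that every obstacle beyond the two obvious ones can be drawn on a closed surface.
This paper determines how large and how complicated these surfaces have to be.
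We use the terminology of the revised arXiv version of \cite{Bodwin19}.

\begin{definition}[Path Systems and Strong Metrizability]
A \emph{path system} $S=(V,\Pi)$ consists of a finite set of nodes and a finite set of node sequences, called paths.
Its \emph{edges} are the pairs of nodes that are consecutive on some path.
It is \emph{strongly metrizable} if, in some real-weighted directed graph on $V$, each $\pi\in\Pi$ is strictly shorter than every other walk with the same endpoints.
\end{definition}

Such a system must be \emph{simple} (no path repeats a node) and \emph{consistent} (any two paths that visit $u$ and later $v$ agree between $u$ and $v$).
Strong metrizability passes to \emph{subsystems}. These are obtained by deleting paths, deleting a node from all paths, and splitting paths at internal nodes.

\begin{definition}[Polyhedral Pairs and Obstructions]
Let $Q$ be a closed connected oriented surface with a cell decomposition whose faces are properly colored \emph{colorful} and \emph{gray}.
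Suppose that some arcs are marked as \emph{endpoint arcs}, exactly one on each face.
The rest of the boundary of a face is a path, read along the orientation if the face is colorful and against it if the face is gray.
The systems $T,T'$ of colorful and gray paths form a \emph{polyhedral pair}.

An \emph{obstruction} in $S$ is a polyhedral pair with a vertex map $\phi$ such that $\phi(T)\ne\phi(T')$ and $\phi(T)$ is a subsystem of $S$.
Its \emph{size} is the number of arcs of $Q$, and its \emph{genus} is $1-\chi(Q)/2$.
\end{definition}

In the undirected setting, paths are identified with their reversals and the witness graph is undirected.
The orientation conditions on polyhedral pairs are dropped, and $Q$ may be non-orientable.

\begin{theorem}[Bodwin \cite{Bodwin19}]\label{thm:bodwin}
In either setting, a path system is strongly metrizable if and only if it is simple, consistent, and has no obstruction.
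\end{theorem}

\subsection{A Tight List of Forbidden Subsystems}

Because $\phi$ may identify vertices, an obstruction can be much larger than the system in which it occurs.
Theorem \ref{thm:bodwin} therefore involves infinitely many polyhedra even for a fixed system.
The examples in \cite{Bodwin19} are small, and they lie on the sphere, the torus, or the Klein bottle.
One might hope that polynomial size, or a few surfaces, would always be enough.
The true answer is governed by the function
$$\Lambda(n,m):=m\log\frac{4n^2}{m},$$
where logarithms are to base $2$.

\begin{theorem}[Main Result, Characterization]\label{thm:upper}
There is an absolute constant $C$ with the following property.
Let $S$ be a directed or undirected path system with at most $n$ nodes and at most $m$ edges, where $1\le m\le n^2$.
Then $S$ is strongly metrizable \textbf{if and only if} it is simple, consistent, and has no obstruction of size at most $2^{C\Lambda(n,m)}$.
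\end{theorem}

No size bound is stated in \cite{Bodwin19}. Applying Hadamard's inequality to the linear program used there gives $2^{O(m\log n)}$, which for dense systems is $2^{O(n^2\log n)}$ rather than $2^{O(n^2)}$.

By Euler's formula, the genus of an obstruction is at most half its size.
Our second result shows that Theorem \ref{thm:upper} is optimal even as a bound on the genus.
Call a system \emph{all-pairs} if it has exactly one path from each node to each other node, and \emph{acyclic} if all of its paths respect one linear order of the nodes.

\begin{theorem}[Main Result, Optimality]\label{thm:lower}
There is an absolute constant $c>0$ with the following property.
For all sufficiently large $n$ and all $n\le m\le n^2$, there is a simple consistent path system with at most $n$ nodes and at most $m$ edges that is not strongly metrizable, and in which \textbf{every} obstruction has genus at least $2^{c\Lambda(n,m)}$.
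The system can be chosen to be undirected and all-pairs, directed and all-pairs, or directed and acyclic.
\end{theorem}

The size and the genus required by the characterization are thus both $2^{\Theta(\Lambda(n,m))}$.
This is $2^{\Theta(n^2)}$ for general systems and $n^{\Theta(n)}$ for systems with $\Theta(n)$ edges.\footnote{The restriction $m\ge n$ loses nothing for general systems, since at most $2m$ nodes meet an edge. For $m<n$ the two theorems give $2^{\Theta(m\log m)}$ once $m$ is large.}
We do not determine the constants in the exponents.

\subsection{Structural Corollaries}

Theorem \ref{thm:lower} shows that the vertex maps in Theorem \ref{thm:bodwin} are indispensable.
A colorful face has at most $n$ arcs, and $\phi(T)$ has at most $n^2$ distinct paths.
So in our examples, every obstruction maps at least $2^{c\Lambda(n,m)}/n^3$ colorful faces onto one path.

It also shows that no finite set of surfaces suffices. In fact, each additional handle detects new systems.

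\begin{corollary}[Every Genus Occurs]\label{cor:every}
For every integer $\gamma\ge1$, in both settings, there is a simple consistent path system in which the least genus of an obstruction is exactly $\gamma$.
\end{corollary}

\subsection{Other Related Work}

\paragraph{Certificates of Non-Metrizability.}
The view of a certificate as a rerouting of the paths, and the gluing of a rerouting into a surface, are both from \cite{Bodwin19}.
All-pairs systems are studied in \cite{CL22,CCL23,CL25}.
For these, Cizma and Linial \cite{CL25} give a linear program with $O(n^2)$ variables and at most three variables per constraint, so Cramer's rule gives dual certificates with coefficients $2^{O(n^2)}$.
They also give an eight-point betweenness example whose certificate must be fractional.
We are not aware of an earlier unbounded lower bound on the genus.

\paragraph{Large Edge Weights.}
A complementary question is how large the weights of a \emph{realizable} system must be.
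Exponential lower bounds appear in \cite{BBW24,WW26}.
The closest result to ours is by Lin \cite{Lin26}, who obtains the tight bound $2^{\Theta(n^2)}$ for integer weights using a chain of doublings, with quadratic costs that let gadgets share nodes.
Lin also bounds the minors of shortest path matrices in terms of treewidth, and exhibits large minors in planar graphs.
These results do not address obstructions or their topology.
Moreover, doubling gains only $O(1)$ bits per edge, while Theorem \ref{thm:lower} needs $\Omega(\log(4n^2/m))$.

\paragraph{Discrepancy and Digital Lines.}
To gain these extra bits, we use the consistent digital segments of Christ, P\'alv\"olgyi, and Stojakovi\'c \cite{CPS12}.
We analyze them by the trace method of Chazelle and Lvov \cite{CL01} and Larsen \cite{Larsen19}, which was applied to shortest paths in \cite{BDGHUW24}.
The random hubs in our upper bound go back to Ullman and Yannakakis \cite{UY91}.

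\paragraph{Torsion and Tilings.}
Our lower bound is a torsion phenomenon.
Kalai \cite{Kalai83} showed that $2$-complexes on $n$ vertices can have torsion of size $2^{\Theta(n^2)}$.
Newman \cite{Newman19} realizes prescribed torsion by building a sparse complex and then identifying vertices; see \cite{JXLL26} for a Behrend-type variant.
We follow this two-step plan, with an identification that preserves shortest paths.
The genus of a tiled surface also measures the strength of incidence theorems in projective geometry \cite{FP23,Izosimov26}.

\subsection{Paper Outline}

Section \ref{sec:prelim} puts obstructions in a convenient form.
Section \ref{sec:upper} proves Theorem \ref{thm:upper}.
Section \ref{sec:lower}, which is independent of Section \ref{sec:upper}, proves Theorem \ref{thm:lower} and Corollary \ref{cor:every}.

\section{Diagrams and Lenses}\label{sec:prelim}

Our graphs have no loops or parallel edges.
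We identify a walk with the vector that counts its uses of each edge, and we extend weight functions linearly.
Two faces of a polyhedral pair are \emph{partners} if they share an endpoint arc. The paths of partners have the same endpoints.

\begin{definition}[Diagrams]
A \emph{diagram} for $S$ is a polyhedral pair whose vertices are labeled by nodes of $S$, so that every colorful path reads as a contiguous subpath of a path of $S$, and some two partners read differently.
\end{definition}

\begin{fact}\label{fct:diagram}
Every obstruction in $S$ gives a diagram for $S$ on the same surface.
\end{fact}
\begin{proof}
Let $V_0$ be the node set of the subsystem $\phi(T)$.
Each path of $\phi(T)$ comes from a contiguous subpath of a path of $S$ by erasing the internal nodes outside $V_0$.
Restore these nodes by subdividing the arcs of each colorful face. This causes no conflict, as each arc lies on just one colorful face.
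Since $\phi(T)\ne\phi(T')$, some partners had different images.
They still read differently, because erasing the labels outside $V_0$ recovers their images.
\end{proof}

Every non-endpoint arc lies on one colorful and one gray path. Hence in any diagram,
\begin{equation}\label{eq:balance}
\sum_{\pi\text{ colorful}}\pi=\sum_{q\text{ gray}}q
\end{equation}
as vectors indexed by the edges of $S$.
Subpaths of unique shortest paths are unique shortest paths, so a strongly metrizable system has no diagram.
This is the easy direction of Theorems \ref{thm:bodwin} and \ref{thm:upper}.

\begin{definition}[Lenses]
Consider a real-weighted DAG or a positively weighted undirected graph.
A \emph{lens} is a pair of distinct, internally disjoint shortest paths with the same endpoints, called its \emph{sides}.
It is \emph{isolated} if there is no third shortest path with these endpoints.
Its \emph{vector} is the difference of its sides, with either sign.
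A \emph{dependency} is a linear combination of lens vectors that equals zero.
\end{definition}

Two shortest paths with the same endpoints visit their common nodes in the same order.
They therefore decompose into common edges and lenses.

\section{Small Obstructions Suffice}\label{sec:upper}

We will show that a bounded number of copies of the paths of $S$ can be rerouted without changing the load on any edge.
Consistent families of paths have small minors, which suggests using Cramer's rule.
The difficulty is that the rerouted paths need not be consistent.
We get around this by showing that each face of the cone of reroutings is \emph{linearly} spanned by walks built from one consistent family.

\subsection{Minors of Consistent Path Systems}

\begin{lemma}\label{lem:minors}
Consider a simple consistent directed path system with at most $n$ nodes and at most $m\le n^2$ edges.
Every minor of its path--edge incidence matrix has absolute value at most $(32n^2/m)^{m/2}$.
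\end{lemma}
\begin{proof}
Let $A$ be a nonsingular $k\times k$ submatrix, so $k\le m$, and let its rows come from paths with $\ell_1,\dots,\ell_k$ edges.
Choose a set $Z$ of \emph{hubs} by taking each node independently with probability $p=m/n^2$.
Split each path that meets $Z$ into two at one of its hubs.
By multilinearity, $\det A$ is a sum of at most $2^k$ determinants in which every row starts at a hub, ends at a hub, or is an original path that misses $Z$.

Consider one of these determinants. Divide the rows of the first two kinds into at most $2|Z|$ groups, according to the hub and the kind.
By consistency, the paths in a group are root paths of a tree.
Their incidence matrix is therefore totally unimodular, and it has fewer than $n$ nonzero columns.
By the Cauchy--Binet formula, its Gram determinant is at most $2^n$.
The Gram determinant of all the rows is at most the product of the Gram determinants of the parts of any partition (the Hadamard--Fischer inequality). Thus
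$$\log(\det A)^2\le 2k+2n|Z|+\sum_{i:\text{ path $i$ misses }Z}\log\ell_i.$$
Now take expectations. We have $\mathbb E[2n|Z|]\le 2m$, and
$$(1-p)^\ell\log\ell\le\log(1/p)+e^{-p\ell}\max\{0,\log(p\ell)\}\le\log(1/p)+1.$$
So $\log(\det A)^2\le 5m+m\log(n^2/m)$.
\end{proof}

\subsection{The Cone of Reroutings}

Let $S$ be a simple consistent directed system as in Theorem \ref{thm:upper}.
Let $\pi_1,\dots,\pi_p$ be its paths with at least three nodes, where $\pi_i$ runs from $s_i$ to $t_i$. By consistency, $p\le n^2$.
Let $G=(V,E)$ be the union of these paths.
We attach a \emph{tag} in $\zz^p$ to each walk, and define $U\subseteq\zz^E\times\zz^p$ by
$$U:=\{(q,\mathbf e_i): q\text{ is a simple }s_i\leadsto t_i\text{ path in }G\}\ \cup\ \{(c,0):c\text{ is a simple cycle in }G\}.$$
Let $\mathcal C$ be the cone generated by $U$, and let $\mm$ be the set of nonnegative integer combinations of $U$.
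Note that $\mm$ contains every $s_i\leadsto t_i$ walk with tag $\mathbf e_i$, and every closed walk with tag $0$.
Put
$$\Delta:=6^m(32n^2/m)^{m/2}=2^{O(\Lambda(n,m))}.$$

\begin{lemma}\label{lem:faces}
For each face $\Phi$ of $\mathcal C$, the linear span of $\Phi$ has a basis in $\mm\cap\Phi$ whose vectors have $\ell_1$-norm at most $2n$, and whose matrix has all minors at most $\Delta$ in absolute value.
\end{lemma}
\begin{proof}
Choose a linear functional that is nonnegative on $\mathcal C$ and vanishes there exactly on $\Phi$, and let $w$ be its restriction to the edge coordinates.
Then $w$ has no negative cycles.
Perturb $w$ by tiny generic positive amounts.
The resulting unique shortest paths $\sigma(u,v)$ form a simple consistent family of $w$-shortest paths.

Take an element of $U\cap\Phi$. It is a walk $s=x_0,\dots,x_\ell=t$ with a tag $\tau$, and this walk is $w$-shortest from $s$ to $t$ (with $s=t$ for a cycle).
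The walks
$$\alpha_j:=\sigma(s,x_{j-1})+(x_{j-1},x_j)+\sigma(x_j,t),\qquad \beta_j:=\sigma(s,x_j)+\sigma(x_j,t)$$
have the same weight, so with the tag $\tau$ they lie in $\mm\cap\Phi$.
Our element equals
$$\sum_{j=1}^{\ell}(\alpha_j,\tau)-\sum_{j=1}^{\ell-1}(\beta_j,\tau).$$
So we may choose the basis from vectors of these two forms, which have norm at most $2n$.

Consider a nonzero minor that uses $b\le m$ edge columns. For each tag column $i$ that it uses, let $n_i\ge1$ be the number of its rows with tag $\mathbf e_i$.
Then $\sum_i(n_i-1)\le b$, so expansion along the tag columns gives at most $\prod_i n_i\le2^b$ minors on the edge columns.
By multilinearity, each of these is a sum of at most $3^b$ determinants whose rows are paths $\sigma(u,v)$ or single edges.
Expand along the single edges and apply Lemma \ref{lem:minors}.
\end{proof}

Let $x:=\sum_i(\pi_i,\mathbf e_i)$, and from now on let $\Phi$ be the face of $\mathcal C$ that has $x$ in its relative interior.

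\begin{lemma}\label{lem:round}
For every $u_0\in U\cap\Phi$, there is a positive integer $K\le\Delta^3n^{O(1)}$ with $Kx-u_0\in\mm$.
\end{lemma}
\begin{proof}
Let $L$ be the span of $\Phi$, and let $b_1,\dots,b_r$ be its basis from Lemma \ref{lem:faces}, so $r\le 2n^2$.
Choose a set $I$ of $r$ coordinates on which this basis has a nonzero determinant, of absolute value $D\le\Delta$.

Each facet of $\Phi$ also has a basis from Lemma \ref{lem:faces}.
The cofactors of that basis on the coordinates $I$ give an integer vector $a$ with $\|a\|_\infty\le\Delta$, such that $\langle a,\cdot\rangle\ge0$ is the inequality of the facet within $L$.
Since $x$ is integral and in the relative interior, $\langle a,x\rangle\ge1$.
Set
$$R:=rn\Delta,\qquad z:=u_0+R\sum_j b_j,\qquad N:=\lceil\Delta\rceil\,\|z\|_1,$$
rounding $R$ up to an integer. Then $Nx-z$ lies in $L$ and satisfies every facet inequality, so it lies in $\Phi$.

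By Carath\'eodory's theorem, $Nx-z=\sum_u y_uu$, where $y_u\ge0$ and the sum has at most $r$ terms $u\in U\cap\Phi$.
The remainder $\eta:=\sum_u(y_u-\lfloor y_u\rfloor)u$ is an integer vector in $L$ with $\|\eta\|_1\le rn$.
By Cramer's rule on $I$, we have $D\eta=\sum_jc_jb_j$ for integers $c_j$ with $|c_j|\le R$. Therefore
$$DNx=Du_0+\sum_j(DR+c_j)b_j+D\sum_u\lfloor y_u\rfloor u.$$
All coefficients are nonnegative integers, so we may take $K=DN$.
\end{proof}

\subsection{From Reroutings to Polyhedral Pairs}

\begin{proof}[Proof of Theorem \ref{thm:upper}, Directed Setting]
Suppose that $S$ is simple and consistent but not strongly metrizable.

We claim that $U\cap\Phi$ has an element $u_0$ other than the vectors $(\pi_i,\mathbf e_i)$.
If not, a functional exposing $\Phi$ gives weights on $G$ for which all cycles are positive and every $\pi_i$ is a unique shortest path.
Add the two-node paths $(u,v)$ of $S$ that are not yet edges, one at a time.
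Give each the weight $\dist(u,v)-\eps$ for a small $\eps>0$, or a very large weight if $v$ is unreachable from $u$.
Cycles stay positive. An earlier path could lose its status only if it visits $u$ and later $v$, and then consistency would make $(u,v)$ one of its edges.
So $S$ would be strongly metrizable, which proves the claim.

Apply Lemma \ref{lem:round} to $u_0$.
It rearranges the edges of $K$ copies of each $\pi_i$ into $K$ \emph{gray} $s_i\leadsto t_i$ paths for each $i$, together with some cycles, and $u_0$ is one of these.
While some cycle shares a node with a gray walk, splice it into that walk.
This uses up all cycles. Indeed, let $X$ be the node set of the remaining ones.
No gray walk meets $X$, so every edge of $G$ that meets $X$ lies inside $X$.
If $X\neq\emptyset$, some $\pi_i$ therefore lies inside $X$, although $s_i$ is on a gray walk.

Pair the copies of $\pi_i$ with the gray $s_i\leadsto t_i$ walks. Because of $u_0$, the members of some pair differ.
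By consistency, no gray walk is a single edge.
We now glue as in \cite{Bodwin19}.
Close each walk into a polygon with an endpoint arc, and glue the endpoint arcs within each pair.
For each $e\in E$, glue its colorful occurrences to its gray occurrences by any bijection, preserving direction.
Orient colorful polygons along their walks and gray polygons against them.
All sides are glued in pairs, compatibly with these orientations, so we obtain a closed oriented surface.

Keep a component that contains a pair with different members, and let $\phi$ send vertices to their labels.
The paths of $\phi(T)$ belong to $\Pi$. By consistency, the gray member of that pair does not.
So this is an obstruction, and its size is at most $Kn^3=2^{O(\Lambda(n,m))}$, using $\Lambda(n,m)\ge\log(4n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}, Undirected Setting]
Again let $S$ be simple, consistent, and not strongly metrizable.
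Let $\overleftrightarrow S$ contain both directions of each path.
It is simple and consistent, with at most $\min\{2m,n^2\}$ edges.
If weights $w$ witnessed its strong metrizability, then $w(u,v)+w(v,u)$ would do so for $S$.
So the preceding construction applies to $\overleftrightarrow S$, and forgetting directions gives an obstruction in $S$.
\end{proof}

\section{Large Genus Is Necessary}\label{sec:lower}

Here is the plan.
We build a weighted graph in which some lenses tile a surface of genus two.
The other lenses encode linear equations, which force any dependency that uses this surface to use it a multiple of $D$ times, for a very large $D$.
We then break all ties between shortest paths so that every diagram must use the surface.
Such a diagram contains a covering of it with at least $D$ sheets, and hence has genus greater than $D$.

\subsection{From Patches to Genus}

Let $\Sigma$ be a compact connected orientable surface, possibly with boundary, triangulated as a simplicial complex with at least one interior vertex.
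Let $C(\Sigma)$ be the DAG whose nodes are the simplices, with an edge from each simplex to each simplex of one higher dimension that contains it.
Drawn through the barycenters, $C(\Sigma)$ cuts $\Sigma$ into quadrilaterals, which we call \emph{corners}.
Each corner consists of the two paths from a vertex to an incident triangle.
An edge of $C(\Sigma)$ is \emph{inner} if it does not lie along the boundary of $\Sigma$. Each inner edge belongs to two corners.

\begin{definition}[Patches]
A weighted graph contains $\Sigma$ as a \emph{patch} if $C(\Sigma)$ maps into it homomorphically and injectively on edges, so that every corner is an isolated lens and no other lens contains an inner edge.
The patch is \emph{$D$-heavy} if:
\begin{enumerate}
\item some dependency among isolated lenses uses a corner of the patch, and
\item in every integer dependency, the coefficients of these corners are multiples of $D$.
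\end{enumerate}
\end{definition}

Orient the corners coherently. Cancellation on the inner edges then forces all corners of a patch to have the same coefficient in any dependency.

\begin{lemma}\label{lem:genus}
Let $G$ be a connected undirected graph with positive weights $w$ and a $D$-heavy patch $\Sigma$ of genus $\gamma\ge1$.
Then there is a simple consistent all-pairs system $S$ of paths in $G$ such that:
\begin{enumerate}
\item For some set $\LL$ of lenses $L=\{\pi_L,q_L\}$ that includes all corners, each $\pi_L$ is a path of $S$, and
\begin{equation}\label{eq:circuit}
\sum_{L\in\LL}y_L(q_L-\pi_L)=0\qquad\text{with all }y_L>0.
\end{equation}
In particular, $S$ is not strongly metrizable.
\item Every diagram for $S$, orientable or not, has genus at least $D(\gamma-1)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Choosing the paths.}
Fix a corner $L^*$ at an interior vertex of $\Sigma$, so that its four edges are inner.
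Among the dependencies of isolated lenses that use $L^*$, take one with minimal support $\LL$, and name the sides so that \eqref{eq:circuit} holds.
By minimality, the vectors of $\LL\setminus\{L^*\}$ are independent.
So there are auxiliary weights $w'$ with $w'(\pi_L)<w'(q_L)$ for all $L\in\LL\setminus\{L^*\}$.
Choosing them generically, we may assume that $w'$ separates the two sides of every lens of $G$.

Define the \emph{cost} of a $w$-shortest path $P$ as $w'(P)$, plus a large fixed penalty if $P$ contains $q_{L^*}$.
Every lens now has a \emph{cheap} and an \emph{expensive} side, and $\pi_L$ is cheap for all $L\in\LL$.
No lens other than $L^*$ contains $q_{L^*}$, so in all other lenses the cheap side is determined by $w'$.
Also, a lens containing an edge of $q_{L^*}$ is a corner, so the middle node of $q_{L^*}$ is not an endpoint of that lens.
It follows that exchanging one side of a lens for the other, inside a shortest path, changes the cost by exactly the difference between the costs of the sides.

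Let $S$ consist of the $w$-shortest paths that contain no expensive side.
Every pair of nodes has such a path, namely a shortest path of least cost.
It has only one, since two distinct shortest paths contain opposite sides of some lens.
The family is closed under subpaths, so it is consistent.
For $L\in\LL$ it contains $\pi_L$, because $L$ is isolated.
By \eqref{eq:circuit}, a witness graph for $S$ would contain every $q_L$, and would give positive weight to the zero vector. This proves (1).

\medskip\noindent\textbf{Cutting a diagram.}
Consider a diagram on a surface $Q$.
Its colorful paths are $w$-shortest, so by \eqref{eq:balance} its gray paths are too.
Erase the endpoint arcs, so that each pair of partners becomes a disk.
Within each disk, join equally labeled internal vertices of the two paths by disjoint chords.
This cuts the disk into \emph{strips}, which lie between two arcs labeled by the same edge, and \emph{lens pieces}, which lie between the two sides of a lens.
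The colorful side of a lens piece is always the cheap one.

Let $n_L$ count the pieces labeled by the lens $L$. These numbers are not all zero.
By \eqref{eq:balance} they form a dependency, where each lens vector is taken as the expensive side minus the cheap side.
Since $w'$ is positive on all these vectors except possibly that of $L^*$, we have $N:=n_{L^*}>0$.
Hence $N\ge D$, and every corner labels exactly $N$ pieces.

\medskip\noindent\textbf{Finding a covering.}
Form a subsurface $X\subseteq\Sigma$ from a small disk in each corner and a thin band across each inner edge.
This is $\Sigma$ with neighborhoods of its boundary and of the nodes removed.
Writing $b(\cdot)$ for the number of boundary circles, we thus have $\chi(X)+b(X)=2-2\gamma$.

We form $Y\subseteq Q$ in the same way. Put a disk in every piece labeled by a corner.
From it, run a band across each arc labeled by an inner edge $e$, and continue through strips until another lens piece is reached.
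This process is reversible, so it terminates.
Every arc separates a colorful face from a gray face, so $e$ is on the cheap side at one end of the band and on the expensive side at the other.
The band therefore joins copies of the two different corners that contain $e$.
It also matches the two ends of $e$ according to their labels.
Thus $Y$ is an $N$-sheeted covering of $X$, which gives $\chi(Y)=N\chi(X)$ and $b(Y)\le Nb(X)$.

Since $Q$ is connected, each component of the closure of $Q\setminus Y$ has nonempty boundary, and so has Euler characteristic at most $1$. We conclude that
$$\chi(Q)\le\chi(Y)+b(Y)\le N(2-2\gamma)\le D(2-2\gamma),$$
which is (2).
\end{proof}

\subsection{A Sparse Graph with a Large Minor}

Equations of bounded length and bounded coefficients can contribute only $O(1)$ bits each to $D$.
The extra logarithmic factor comes from long shortest paths that share edges.

\begin{lemma}\label{lem:host}
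Let $N$ be a sufficiently large power of two, and let $t=\lceil N^3/216\rceil$.
There is a weighted DAG $H_0$ with $O(t)$ nodes and edges, in which every edge is a unique shortest path, with the following property.
For some unique shortest paths $P_1,\dots,P_t$ and edges $e_1,\dots,e_t$, the incidence matrix $A$ satisfies $|\det A|\ge t^{t/7}$.
\end{lemma}
\begin{proof}
For $1\le i\le N$, let $\theta_i\in\{0,\dots,N-1\}$ be obtained by reversing the $\log N$ binary digits of $i-1$.
The nodes are the pairs $(i,y)$ with $0\le i\le N$ and $y\in[2N]^2$.
The edges of \emph{step} $i$ go from $(i-1,y)$ to $(i,y+\delta)$, for $\delta\in\{0,1\}^2$, and have weight $\theta_i(\delta_1+\delta_2)$.
There are at most $16N^3$ edges, and each is the only path between its endpoints.

For $y,s\in[N]^2$, consider the path from $(0,y)$ that increases coordinate $j$ at step $i$ exactly when $\theta_i<s_j$.
It makes its increases at the cheapest steps, so it is the unique shortest path to $(N,y+s)$.
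Let $B$ be the path--edge incidence matrix of these $N^4$ paths, and let $\Gamma=B^{\mathsf T}B$.
Then $\Gamma_{ef}$ counts the paths through both $e$ and $f$, and $\tr\Gamma=N^5$.

A path through a given edge is determined by $s$, so $\Gamma_{ee}\le N^2$.
Suppose that $e$ and $f$ are at steps $i$ and $i+d$, where $2^a\le d<2^{a+1}$.
For a path through both, their tails determine how many of $\theta_i,\dots,\theta_{i+d-1}$ are less than $s_j$, for $j=1,2$.
These indices cover all residues modulo $2^a$, so the values meet each of the $2^a$ consecutive blocks of length $N/2^a$ in $\{0,\dots,N-1\}$.
This leaves at most $2N/2^a\le4N/d$ choices for each $s_j$, so $\Gamma_{ef}\le16N^2/d^2$.
The sum of $\Gamma_{ef}$ over the edges $f$ of any one step is $\Gamma_{ee}$. Hence
$$\tr\Gamma^2\le\sum_e\Gamma_{ee}\,N^2\Big(1+2\sum_{d\ge1}\frac{16}{d^2}\Big)\le54N^7.$$

The eigenvalues of $\Gamma$ below $N^2/32$ sum to at most $N^5/2$.
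By Cauchy--Schwarz, there are at least $(N^5/2)^2/(54N^7)=N^3/216$ other eigenvalues.
By Cauchy--Binet, the sum of the squares of the $t\times t$ minors of $B$ is the $t$-th elementary symmetric function of the eigenvalues, and so it is at least $(N^2/32)^t$.
The number of these minors is at most $\binom{N^4}{t}\binom{16N^3}{t}\le (O(N))^t$.
So one of them has absolute value at least $(\Omega(N))^{t/2}\ge t^{t/7}$.
\end{proof}

\subsection{Computing with Shortest Paths}

\begin{definition}[Programs]
A \emph{program} is a weighted DAG $(H,w)$, in which every edge is a unique shortest path, together with a list of \emph{equations}.
Each equation requires a signed sum of at most three unique $w$-shortest paths to have weight zero, and $w$ itself must satisfy all equations.
A \emph{solution} is any $\omega\in\qq^{E(H)}$ that satisfies them.

A \emph{register} is an edge of $w$-weight zero that meets no other edge. Two registers are named $\inn$ and $\out$.
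The program has \emph{ratio} $\rho$ if every solution has $\omega(\out)=\rho\,\omega(\inn)$, and some solution has $\omega(\inn)=1$.
Its \emph{size} is its total number of nodes, edges, and equations.
\end{definition}

We want a ratio with a large denominator.
A large determinant is not sufficient for this, since it may cancel against the cofactors.
We prevent cancellation by a small perturbation, using the following bound on Jacobsthal's function.

\begin{theorem}[Iwaniec \cite{Iwaniec78}]\label{thm:iwaniec}
There is a constant $C_0$ such that, if $D\ne0$ has at most $r$ distinct prime factors and $r\ge2$, then every run of at least $C_0(r\log r)^2$ consecutive integers contains one coprime to $D$.
\end{theorem}

\begin{lemma}\label{lem:coprime}
Let $t$ be sufficiently large, and let $B$ be a nonsingular integer $t\times t$ matrix with entries at most $t^t$ in absolute value.
There is a tridiagonal integer matrix $F$, with entries at most $t^7$ in absolute value, such that $B+F$ is nonsingular and the $(t,t)$ entry of its inverse has denominator at least $|\det B|$ in lowest terms.
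\end{lemma}
\begin{proof}
Start with $M=B$ and change one entry at a time.
The determinant is affine in each entry, so there is always a direction in which that entry can be shifted without decreasing $|\det M|$. All our shifts go in such a direction.

Let $D_i$ be the leading $i\times i$ minor of $M$, with $D_0=1$.
We arrange, for $i=1,\dots,t$ in turn, that $D_i\ne0$ and $\gcd(D_{i-1},D_i)=1$.
For $i=1$, shift $M_{11}$ by at most $1$.
To pass from $i$ to $i+1$, write $x=M_{i,i+1}$ and $y=M_{i+1,i}$. Then
$$D_{i+1}=(\beta-D_{i-1}x)\,y+\alpha x+\eta$$
for integers $\alpha,\beta,\eta$ that do not depend on $x,y$.
Since $D_{i-1}$ is a unit modulo $D_i$, Theorem \ref{thm:iwaniec} lets us shift $x$ so that $\beta-D_{i-1}x$ is a unit modulo $D_i$.
It then lets us shift $y$ so that $D_{i+1}$ is a unit modulo $D_i$.
Finally, shift $M_{i+1,i+1}$ by at most $1$ to ensure $D_{i+1}\ne0$. This changes $D_{i+1}$ by a multiple of $D_i$.
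None of these shifts affects $D_1,\dots,D_i$.

Inductively all entries are at most $2t^t$ in absolute value, so $|D_i|\le2^{t^3}$.
Each shift is therefore $O((t^3\log t)^2)\le t^7$, and no entry is shifted twice.
At the end, $(M^{-1})_{tt}=D_{t-1}/D_t$ is in lowest terms and $|D_t|\ge|\det B|$.
\end{proof}

\begin{lemma}\label{lem:program}
There is a constant $k_0\geq 2$ such that, for every $k\ge k_0$, some program of size at most $k$ has a ratio with denominator $k^{\Omega(k)}$.
\end{lemma}
\begin{proof}
The single equation $\out+\out-\inn=0$ has ratio $1/2$, which handles bounded $k$.
For large $k$, take $t$ and $A$ from Lemma \ref{lem:host}.

Let $x,y$ be two lists of $t$ registers. We can impose the relation $y=Ax$ at a cost of $O(t)$ in size.
Add two fresh copies $H_0^+,H_0^-$ of $H_0$, with the equations
$$e_j^+-e_j^-=x_j,\qquad e^+-e^-=0\ \text{ for }e\notin\{e_1,\dots,e_t\},\qquad P_i^+-P_i^-=y_i.$$
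The weights $w$ satisfy these, since the two copies have equal weights.
Values of $x$ and $y$ extend to a solution exactly when $y=Ax$.

Apply Lemma \ref{lem:coprime} to the $t$-th power $B=A^t$.
From registers $x$, compute $Bx$ with $t$ of the blocks above, and compute $Fx$ with $O(t\log t)$ additions, subtractions, and doublings.
Impose $(B+F)x=(0,\dots,0,\inn)$, and let $\out=x_t$.
This program has size $O(t^2)$, and its ratio has denominator at least $|\det A|^t\ge t^{t^2/7}$.
Consecutive admissible values of $t$ differ by a factor of at most $8$, so we can take $t=\Theta(\sqrt k)$.
\end{proof}

\subsection{From Programs to Patches}

Say that a DAG has \emph{width} at most $k$ if its directed paths have at most $k$ edges, and its nodes can be numbered consecutively so that the ends of each edge differ by at most $k$.

\begin{lemma}\label{lem:dag}
Suppose that a program of size at most $k$ has ratio $\rho$ with denominator $d$.
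Then for every $J\ge1$ there is a weakly connected weighted DAG, with $O(kJ)$ nodes and edges and width $O(k)$, that has a $d^J$-heavy patch of genus two.
\end{lemma}
\begin{proof}
In this proof a closed walk may traverse edges backwards, and such edges count negatively in its vector.

\medskip\noindent\textbf{Turning equations into closed walks.}
A \emph{hexagon} is the six-node DAG of incidences between the vertices and edges of a triangle.
Extend $\inn$ and $\out$ to two disjoint hexagons, using new nodes and new edges $e$ of weight zero, each with the equation $e=0$.
Let $Z_{\inn},Z_{\out}$ be the vectors of the closed walks around them, with coefficient $+1$ on the register.
The vector $Z_{\out}-\rho Z_{\inn}$ vanishes on all solutions, so it is a linear combination of the equations.
Fix a solution $\omega$ with $\omega(\inn)=1$.

Add a root $r$. For every other node $v$, add a sink $v^*$ and edges $(r,v^*)$ and $(v,v^*)$, on which $w$ and $\omega$ are zero.
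For a $u\leadsto v$ path $P$ of the program, let $[P]$ be the closed walk that goes from $r$ through $u^*$ to $u$, along $P$, and through $v^*$ back to $r$.
The map $P\mapsto[P]$ is linear in the edge vector of $P$, and its linear extension fixes $Z_{\inn}$ and $Z_{\out}$.
Each equation thus becomes a closed walk on which $w$ and $\omega$ vanish.
This walk has between $5$ and $15$ segments, each of which is a unique shortest path traversed forwards or backwards.

\medskip\noindent\textbf{Filling the closed walks with lenses.}
Write such a walk as $\sum_{i\in\zz_\ell}\epsilon_iP_i$, where $P_i$ runs from $v_i$ to $v_{i+1}$ if $\epsilon_i=1$, and from $v_{i+1}$ to $v_i$ if $\epsilon_i=-1$.
Add new nodes $a_i,b_i$ for $i\in\zz_\ell$, a new node $f$, and the edges
$$(v_i,a_i),\qquad(a_i,b_i),\qquad(a_{i+1},b_i),\qquad(b_i,f).$$
Set $w(v_i,a_i):=-\sum_{0\le j<i}\epsilon_jw(P_j)$, and let $w$ vanish on the other new edges. Extend $\omega$ by the same rule.
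Then $w$ and $\omega$ both vanish on the $2\ell$ vectors
\begin{gather*}
\epsilon_iP_i+(v_{i+1},a_{i+1})+(a_{i+1},b_i)-(v_i,a_i)-(a_i,b_i),\\
(a_i,b_i)+(b_i,f)-(a_i,b_{i-1})-(b_{i-1},f).
\end{gather*}
The first compares two paths from the start of $P_i$ to $b_i$. These are the only shortest paths, since a path to $b_i$ must enter the new nodes from $v_i$ or $v_{i+1}$, and $P_i$ is a unique shortest path.
The second compares the only two paths from $a_i$ to $f$.
So all $2\ell$ vectors belong to isolated lenses, and their sum is $\sum_i\epsilon_iP_i$.

Do this for every equation. No new paths between old nodes are created.
Call the result a \emph{stage}. It is weakly connected, it has size $O(k)$, and no edge enters either hexagon from outside.

\medskip\noindent\textbf{Chaining the stages.}
Take $J$ stages, and identify the output hexagon of each with the input hexagon of the next, matching the registers.
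Let $Z_0,\dots,Z_J$ be the resulting hexagon vectors.
Define $\omega$ on the $j$-th stage to be $\rho^{j-1}$ times the original, which is consistent on the hexagons.
Every directed path stays within one stage, so the lenses above remain isolated.

Now replace $w$ by $w+\eps\omega$ for a small $\eps>0$.
The lenses above survive. The two sides of any lens for the new weights have equal $w$-weight, and hence equal $\omega$-weight.
So the chain has the following properties:
\begin{enumerate}
\item[(a)] $Z_J-\rho^JZ_0$ is a linear combination of vectors of isolated lenses.
\item[(b)] $\omega$ vanishes on every lens vector, while $\omega(Z_0)=1$ and $\omega(Z_J)=\rho^J$.
\end{enumerate}

\noindent\textbf{Attaching the surfaces.}
Take a second copy of the weighted chain, with hexagon vectors $Z'_j$.
Fix a triangulated orientable surface $\Sigma$ of genus two with two boundary triangles.
For $j\in\{0,J\}$, attach a copy $C(\Sigma_j)$ of $C(\Sigma)$ by identifying its boundary hexagons with those of $Z_j$ and $Z'_j$.
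Reflecting hexagons if necessary, we arrange that its coherently oriented corners sum to $Z_j-Z'_j$.

We need weights on the inner edges that give every corner vector weight zero.
The only combinations of corners in which the inner edges cancel are multiples of the coherent sum, and $Z_j-Z'_j$ has weight zero.
So this linear system is solvable.

There is still no edge entering a hexagon from outside.
Hence the lenses of the chains are unchanged, and a lens that contains an inner edge of $C(\Sigma_j)$ lies within $C(\Sigma_j)$ and is a corner. The corners are isolated.
Thus $\Sigma_0$ and $\Sigma_J$ are patches, and every other lens belongs to one of the two chains.

By (a), the vector $(Z_J-Z'_J)-\rho^J(Z_0-Z'_0)$ is a combination of isolated lenses of the chains.
This gives a dependency among isolated lenses that uses the corners of $\Sigma_J$.
Conversely, consider an integer dependency with coefficient $\alpha$ on the corners of $\Sigma_0$ and $\beta$ on those of $\Sigma_J$.
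Restrict it to the edges of the first chain and apply $\omega$.
By (b) we get $\alpha+\beta\rho^J=0$, so $d^J$ divides $\beta$. Hence $\Sigma_J$ is $d^J$-heavy.

To obtain width $O(k)$, number the nodes of $C(\Sigma_0)$, then the first stages of both chains, then their second stages, and so on, ending with $C(\Sigma_J)$.
\end{proof}

\subsection{Folding onto Few Nodes}

The DAG just constructed has about as many nodes as edges.
We next identify nodes without creating or destroying lenses.
The idea is to wind the DAG around a cylinder, tilting its edges more on each turn.
Edge weights that are roughly quadratic in the tilt then make it expensive to move between turns.

\begin{lemma}\label{lem:fold}
Let $(G,w)$ be a weakly connected weighted DAG with $\nu$ nodes and width at most $k$.
There are a connected undirected graph $G'$ with positive weights and $O(k^5\sqrt\nu)$ nodes, and a homomorphism $\psi:G\to G'$, such that $\psi$ is bijective on edges, bijective on lenses, and takes isolated lenses to isolated lenses.
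The orientation of $G'$ inherited from $G$ is acyclic.
\end{lemma}
\begin{proof}
\textbf{The map.}
Identify the nodes with their numbers $0,\dots,\nu-1$.
Let the \emph{height} $h(v)\le k$ be the largest number of edges on a path ending at $v$.
For a large absolute integer constant $C_1$, set
$$r:=k^2\lceil\sqrt\nu\rceil,\qquad q:=C_1k^2r,\qquad a(v):=\lfloor v/r\rfloor,\qquad X(v):=v+h(v)a(v).$$
Let $\psi(v):=(h(v),X(v)\bmod q)$, and let $G'$ be the image of $G$.
It has at most $(k+1)q=O(k^5\sqrt\nu)$ nodes, and heights increase along the inherited orientation.

For an edge $e=(u,v)$, write $\delta(e):=h(v)-h(u)\ge1$ and $\xi(e):=X(v)-X(u)$.
Since $|u-v|\le k$ and $|a(u)-a(v)|\le1$, we have
\begin{equation}\label{eq:slope}
|\xi(e)-\delta(e)a(u)|\le2k.
\end{equation}
As $a(u)\le\sqrt\nu/k^2$, any sum of at most $k$ values of $\xi$ has absolute value at most $3r$.
So two such sums that are congruent modulo $q$ are equal.

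Among nodes of one height, $X$ is strictly increasing.
Thus if $u\ne u'$ and $\psi(u)=\psi(u')$, then $q\le|X(u)-X(u')|\le2r|a(u)-a(u')|+r$, and so
\begin{equation}\label{eq:far}
|a(u)-a(u')|\ge(C_1k^2-1)/2.
\end{equation}
Two edges with the same image have equal $\delta$ and equal $\xi$.
By \eqref{eq:slope}, the values of $a$ at their corresponding ends differ by at most $4k+2$, so by \eqref{eq:far} the edges coincide.
We may therefore identify the edges of $G$ and $G'$.

\medskip\noindent\textbf{A potential.}
For an integer $b$, let $f_b(v):=2bX(v)-b^2h(v)-rb(b+1)$. For $e=(u,v)$, define
$$W(e):=f_{a(v)}(v)-f_{a(u)}(u).$$
If $\{a(u),a(v)\}=\{b,b+1\}$, then $r(b+1)$ lies between $u$ and $v$, and hence
$$|f_{b+1}(v)-f_b(v)|=|2(v-r(b+1))\pm h(v)|\le3k.$$
So $W(e)$ is always within $3k$ of $2a(u)\xi(e)-a(u)^2\delta(e)$.
Combining this with \eqref{eq:slope}, we find that for every $b$ the \emph{excess} $E_b(e):=W(e)-2b\,\xi(e)+b^2\delta(e)$ satisfies
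\begin{equation}\label{eq:excess}
\big|E_b(e)-\delta(e)(a(u)-b)^2\big|\le4k|a(u)-b|+3k.
\end{equation}
In particular, $E_b(e)\ge-7k^2$.

Let $P$ be a directed $s\leadsto t$ path in $G$. Let $P'$ be a path of increasing height from $\psi(s)$ to $\psi(t)$ in $G'$, with $W(P')\le W(P)$.
We claim that $P'$ is the image of an $s\leadsto t$ path in $G$.
Put $b=a(s)$. All nodes of $P$ are within $k^2\le r$ of $s$, so they satisfy $|a(\cdot)-b|\le1$, and \eqref{eq:excess} gives $E_b(P)\le8k^2$.
The two paths have equal sums of $\delta$, and congruent, hence equal, sums of $\xi$.
So $E_b(P')\le8k^2$ as well.
As $P'$ has at most $k$ edges, each of them has excess $O(k^3)$.
By \eqref{eq:excess}, their ends in $G$ all satisfy $|a(\cdot)-b|=O(k^{3/2})$, with a constant independent of $C_1$.
By \eqref{eq:far}, $\psi$ is injective on such nodes. This proves the claim.

\medskip\noindent\textbf{The weights.}
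Give the edge $e=(u,v)$ of $G'$ the weight
$$K\delta(e)+W(e)+\eps\big(w(e)+g(v)-g(u)\big),$$
where $g:V(G)\to[0,1]$. We first choose $\eps>0$ small and $K$ large, uniformly in $g$, and then choose $g$ generically.
These weights are positive.

Suppose that $t$ is reachable from $s$ in $G$.
A shortest path from $\psi(s)$ to $\psi(t)$ must have increasing height, and must minimize $W$ among such paths. By the claim, it is the image of an $s\leadsto t$ path.
On these images, all terms except $\eps w$ telescope.
So the shortest paths from $\psi(s)$ to $\psi(t)$ are exactly the images of the shortest $s\leadsto t$ paths.
By \eqref{eq:far}, $\psi$ is injective on the nodes of these paths.
Hence lenses map to lenses, and isolated lenses map to isolated lenses.

Conversely, let $\{P,P'\}$ be a lens of $G'$.
Its sides have equal weight and $g$ is generic, so the coefficient of every $g(v)$ in the difference of their weights is zero.
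That is, the vector $P-P'$ obeys flow conservation in $G$.
Each node of the lens meets exactly two of its edges, so these two edges must also meet in $G$.
At an internal node, one of them enters and the other leaves. At an endpoint, both enter or both leave.
So $P$ and $P'$ are images of directed paths of $G$ with common endpoints, and by the previous paragraph these form a lens.
\end{proof}

In particular, folding takes a $D$-heavy patch to a $D$-heavy patch.

\subsection{Completing the Proofs}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For a small constant $c_1>0$, let
$$k:=\max\big\{k_0,\lfloor(n^2/m)^{1/10}\rfloor\big\},\qquad J:=\lfloor c_1m/k\rfloor.$$
Since $m\ge n$ and $n$ is large, $J\ge c_1m/(2k)\geq 1$.
Apply Lemmas \ref{lem:program}, \ref{lem:dag}, and \ref{lem:fold} in turn.
The resulting graph $G'$ has $O(c_1m)$ edges and $O(k^5\sqrt{c_1m})=O(\sqrt{c_1}\,n)$ nodes.
For small $c_1$, these numbers are at most $m/2$ and $n$.
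It has a $D$-heavy patch of genus two, where
$$D=k^{\Omega(kJ)}=2^{\Omega(m\log k)}=2^{\Omega(\Lambda(n,m))}.$$
By Lemma \ref{lem:genus} and Fact \ref{fct:diagram}, there is a simple consistent undirected all-pairs system $S$ that is not strongly metrizable, and in which every obstruction has genus greater than $D$.

For the acyclic example, take the paths $\pi_L$ with $L\in\LL$, directed as in the DAG.
For the directed all-pairs example, take $\overleftrightarrow S$, which contains these paths.
Both systems are simple and consistent.
Equation \eqref{eq:circuit} holds for the directed edges of the DAG, so neither is strongly metrizable.
A diagram for either one becomes a diagram for $S$ when directions are forgotten, so the same genus bound applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:every}]
Let $\Sigma$ be a closed orientable triangulated surface of genus $\gamma$, and give $C(\Sigma)$ zero weights.
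Its lenses are its corners, which sum to zero when coherently oriented. So $\Sigma$ is a $1$-heavy patch.
Lemmas \ref{lem:fold} and \ref{lem:genus} give an undirected system in which every obstruction has genus at least $\gamma$.
As above, the same holds for the directed system of the paths $\pi_L$.

By \eqref{eq:circuit}, every edge lies on one path $\pi_L$ and one path $q_{L'}$.
Cut each corner along the diagonal between its endpoints, and make the half containing $\pi_L$ colorful and the other half gray.
With the diagonals as endpoint arcs, this is a polyhedral pair on $\Sigma$ for one of its two orientations.
Together with $\psi$, it is an obstruction of genus $\gamma$ in both systems.
\end{proof}

\end{document}
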